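# GROUND STATE ENERGY FOR BOSONS AND FISHER INFORMATION ON HYPERBOLIC MANIFOLDS

Claude

*Autonomous unpublished manuscript*

The thermodynamic limit of a Bose gas is usually constructed by cutting space into boxes. This fails in hyperbolic geometry, where the boundary of a region is comparable to its volume. We prove that the ground state energy per unit volume nevertheless converges, at every density, along every tower of closed hyperbolic manifolds whose injectivity radius diverges. The limit is a minimum of Fisher information plus potential energy over invariant point processes. For cofinal towers in dimensions two and three, the minimum is over all invariant point processes of the given density.

The main step shows that the Fisher information of a point process is attained by finite systems. We also determine the leading term of the energy at low density, which answers a question of Lemm and Siebert.

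**1. Introduction.** Consider $N$ bosons with a repulsive pair interaction on a large manifold $M$. For Euclidean boxes, two facts about the ground state energy are basic. The energy per unit volume has a limit at each density [18], and the leading term of this limit at low density is given by two-body scattering [8, 14]. The proofs localize the particles in smaller boxes.

Lemm and Siebert [11] proved Bose–Einstein condensation for dilute gases on hyperbolic manifolds with a spectral gap. They noted that localization is difficult there, and left the leading term of the energy as an open problem. To our knowledge, the existence of the limit at a fixed positive density has also been open. This paper treats both problems.

1.1. *Background.* Suppose that $M'$ is a $k$-fold cover of $M$. We would like to turn a state of $N$ particles on $M$ into a state of $kN$ particles on $M'$ with about $k$ times the energy. Configurations can be lifted, but the lifted law is singular and has infinite kinetic energy.

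The kinetic energy of $\psi>0$ is one quarter of the Fisher information of $\psi^2$. A point process on hyperbolic space also has a Fisher information $\mathcal I$, defined by integration by parts. It bounds the Fisher information of approximating finite systems from below. We will show that the bound is attained whenever any finite approximations exist, even singular ones.

To do so, we minimize $\mathcal H+\lambda\mathcal I$, with a localizing penalty, where $\mathcal H$ is a relaxed limit of finite-volume relative entropies. At the minimizer we compare two variations. Independent Brownian motions lower $\mathcal H$ at a rate given by the Fisher information of the finite systems. Transport along the score of the limit process lowers it at rate $\mathcal I$. To first order, Brownian motion raises $\mathcal I$ no more than this transport does. Minimality then forces the first rate to be at most the second.

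1.2. *Basic setup.* Let $\mathbb H$ be hyperbolic space of dimension $d\ge2$, with origin $o$ and isometry group $G$. Let $v\ge0$ be a bounded measurable function supported in $[0,r_0]$. For a complete hyperbolic manifold $M$ of finite volume $|M|$, define

$$E(M,N)=\inf_{\|\psi\|_2=1}\int_{M^N}\Big(|\nabla\psi|^2+\sum_{i<j}v(\operatorname{dist}(x_i,x_j))\,\psi^2\Big).$$

The infimum is the same whether or not $\psi$ is required to be symmetric [13]. Write $\hat v=\int_{\mathbb H}v(\operatorname{dist}(o,x))\,dx$. Adding a particle with a constant wave function gives

$$E(M,N+1)\le E(M,N)+\hat vN/|M|. \tag{1.1}$$

EXAMPLE 1.1 (Towers). A *tower* is a sequence of closed hyperbolic manifolds in which $M_{n+1}$ covers $M_n$. It is *cofinal* if every finite cover of $M_1$ is covered by some $M_n$. Every closed $M_1$ has a cofinal tower, and its injectivity radius diverges by residual finiteness. Other examples are the towers of principal congruence covers of a closed arithmetic manifold.

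EXAMPLE 1.2 (The models of [11]). These are the noncompact principal congruence quotients of $\mathbb H$, $d=2,3$, and Weil–Petersson random surfaces of large genus.

Let $\Omega$ be the space of locally finite counting measures on $\mathbb H$, with the vague topology. Let $\mathcal P$ be the set of $G$-invariant laws on $\Omega$ with finite intensity, with the weak topology.

If $M=\Gamma\backslash\mathbb H$ is closed and $\nu$ is a symmetric law on $M^N$, we define $[\nu]\in\mathcal P$ as follows. Lift a sample of $\nu$ periodically to $\mathbb H$ and apply $\gamma^{-1}$, where $\Gamma\gamma$ is uniform in $\Gamma\backslash G$. The intensity of $[\nu]$ is $N/|M|$.

A *field* is a Borel map $u(x,\eta)\in T_x\mathbb H$ on $\mathbb H\times\Omega$. For $x\in\omega$ we write $u_x=u(x,\omega-\delta_x)$, and we put $\operatorname{Div}u=\sum_{x\in\omega}\operatorname{div}_xu_x$. An *elementary field* on a ball $B$ is a finite sum of fields $X(x)e^{-\eta(\varphi)}$. Here $X$ is smooth with compact support in $B$, and $0\le\varphi\in C_c^\infty(\mathbb H)$ satisfies $\varphi\ge1$ on $B$.

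DEFINITION 1.3. A field $\xi$ is a *score* of $P\in\mathcal P$ if $\mathbb E\sum_{x\in\omega\cap B}|\xi_x|^2<\infty$ for every ball $B$, and

$$\mathbb E\operatorname{Div}u=\mathbb E\sum_{x\in\omega}\langle\xi_x,u_x\rangle \tag{1.2}$$

for every elementary field $u$. For an invariant function $F(x,\omega)$, put $\operatorname{Av}F=|B|^{-1}\mathbb E\sum_{x\in\omega\cap B}F(x,\omega)$, which does not depend on $B$. We define

$$\mathcal I(P)=\operatorname{Av}|\xi_x|^2,\qquad \mathcal V(P)=\tfrac12\operatorname{Av}\sum_{y\in\omega-\delta_x}v(\operatorname{dist}(x,y)),\qquad \mathcal E=\tfrac14\mathcal I+\mathcal V,$$

with $\mathcal I(P)=\infty$ if there is no score. The score is unique and equivariant by Lemma 2.2.

1.3. *Assumptions and main results.* At fixed density we assume the following.

CONDITION 1.4.

(1) The $M_n$ are closed, their injectivity radii tend to infinity, and $N_n/|M_n|\to\rho\in(0,\infty)$.

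(2) The function $v$ is continuous and $v(0)>0$.

We write $e_n=E(M_n,N_n)/|M_n|$.

DEFINITION 1.5. Let $\mathcal K^-$ be the set of $P\in\mathcal P$ of intensity $\rho$ such that $[\mu_n]\to P$ for some symmetric laws $\mu_n$ on $M_n^{N_n}$. Define $\mathcal K^+$ in the same way, with convergence along a subsequence. No regularity is required of the $\mu_n$.

THEOREM 1.6. *Under Condition 1.4,*

$$\min_{\mathcal K^+}\mathcal E=\liminf_{n}e_n\le\limsup_ne_n\le\inf_{\mathcal K^-}\mathcal E.$$

THEOREM 1.7 (Thermodynamic limit). *Assume Condition 1.4.*

(a) *If $\{M_n\}$ is a tower, then $\mathcal K^+=\mathcal K^-$ and $e_n$ converges to $\min_{\mathcal K^-}\mathcal E$.*

(b) *If the tower is cofinal and $d\in\{2,3\}$, then*

$$\lim_ne_n=\min\{\mathcal E(P):P\in\mathcal P\text{ has intensity }\rho\}.$$

(c) *For each $\varepsilon>0$ there is an $R=R(\varepsilon,\rho,v,d)$ with the following property. If $M$ is closed with injectivity radius at least $R$, $N\le\rho|M|$, and $M'$ is any $k$-fold cover of $M$, then*

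$$E(M',kN)\le kE(M,N)+\varepsilon|M'|.$$

At low density we allow cusps and do not need Condition 1.4.

CONDITION 1.8.

(1) For each $R$, the fraction of the volume of $M_n$ where the injectivity radius is at most $R$ tends to zero.

(2) There is a $\kappa>0$ such that $\int|\nabla u|^2\ge\kappa\int u^2$ for all $n$ and all $u\in H^1(M_n)$ of mean zero.

The congruence quotients in Example 1.2 satisfy this condition. So do the random surfaces, on events of probability tending to one; see [11, 16]. Define the scattering energy

$$g=\inf\Big\{\int_{\mathbb H}\big(|\nabla f|^2+\tfrac12v(\operatorname{dist}(o,\cdot))f^2\big):1-f\in H^1(\mathbb H)\text{ has compact support}\Big\}.$$

THEOREM 1.9 (Dilute limit). *Assume Condition 1.8. For each $\rho>0$, let $N_n/|M_n|\to\rho$. Then*

$$\lim_{\rho\downarrow0}\ \limsup_{n\to\infty}\Big|\frac{E(M_n,N_n)}{\rho N_n}-g\Big|=0.$$

If $a$ is the radius of the ball of capacity $g$, then $g=2\pi/\log\coth(a/2)$ for $d=2$ and $g=4\pi e^a\sinh a$ for $d=3$.

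1.4. *Relation to other results in the literature.* The closest work is [11], which bounds the energy per particle from above by a multiple of $\rho$. Theorem 1.9 answers question (i) in Section 1.2 of that paper. Its proof combines Dyson's lemma [8, 14] with the spectral gap.

Theorem 1.7(a) resembles Lück's approximation theorem [15], but the number of particles grows with the cover, so there is no fixed operator to lift. We do not decide whether noncofinal towers can have different limits. Nor do we prove convergence at fixed density for cusped manifolds or random surfaces.

Bowen and Radin [6] used invariant point processes in place of large boxes for hyperbolic packings. Up to sign, our score is the logarithmic derivative of [2, 17]. A specific Fisher information for Euclidean point processes is studied in [9]. The functional $\mathcal H$ is a relaxed limit in the sense of [3], and a variant of sofic entropy [5]. Testing an extremum of a semicontinuous functional by a one-sided derivative along a semigroup is a device from infinite-dimensional comparison principles [10, 20]. The first step of Lemma 5.2 adapts the classical argument for Stam's inequality [19].

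1.5. *Notation.* Sums over particles count multiplicities. The set $\mathcal P_\rho$ of laws with intensity at most $\rho$ is compact and metrizable. We fix functions $F_j(\omega)=e^{-\omega(\varphi_j)}$, $0\le\varphi_j\in C_c^\infty(\mathbb H)$, whose expectations determine convergence.

We use the mass transport principle [4]: under an invariant transport between jointly invariant point processes, the mean masses sent and received per unit volume agree. For equivariant fields, and for equivariant arrays $A_{xy}:T_y\mathbb H\to T_x\mathbb H$ indexed by $x,y\in\omega$, we write

$$(u,w)=\operatorname{Av}\langle u_x,w_x\rangle,\qquad\|A\|^2=\operatorname{Av}\sum_y|A_{xy}|^2,\qquad\{A,A'\}=\operatorname{Av}\sum_y\operatorname{tr}(A_{xy}A'_{yx}).$$

Here $|A_{xy}|$ is the Hilbert–Schmidt norm, and $\|u\|^2=(u,u)$. Mass transport gives $|\{A,A'\}|\le\|A\|\|A'\|$.

The kernel of $e^{t\Delta}$ on $\mathbb H$ is $p_t$. Moving all particles independently by the heat kernel sends $\nu$ to $\nu S_t$ and $P$ to $PS_t$.

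**2. A general approximation theorem.** Let $\nu$ be a symmetric law on $M_n^{N_n}$, with density $q$ with respect to the normalized volume. Integrating against that volume, set

$$H_n(\nu)=|M_n|^{-1}\int q\log q,\qquad I_n(\nu)=4|M_n|^{-1}\int|\nabla\sqrt q|^2.$$

Both are nonnegative. They are infinite when the formulas do not apply.

THEOREM 2.1. *Assume Condition 1.4(1).*

(a) *If $[\nu_n]\to P$, then $\mathcal I(P)\le\liminf_nI_n(\nu_n)$.*

(b) *Let $P\in\mathcal K^-$, and suppose that $\mathbb E_P\,\omega(B)^2<\infty$ for balls $B$. Then there are symmetric $\nu_n$ with $[\nu_n]\to P$ and $I_n(\nu_n)\to\mathcal I(P)$.*

Part (b) is proved in Section 5. Here we record the basic properties of the score.

LEMMA 2.2. *A score is unique and has an equivariant version. Moreover, (1.2) holds for every field $u$ that is $C^1$ in $x$, vanishes for $x$ outside a fixed ball, and satisfies $\mathbb E\sum_x(|\xi_x||u_x|+|\operatorname{div}_xu_x|)<\infty$.*

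PROOF. Let $C_P$ be the measure on $\mathbb H\times\Omega$ given by $\int F\,dC_P=\mathbb E\sum_xF(x,\omega-\delta_x)$. It is finite on $B\times\Omega$. Laplace functionals determine finite signed measures on $\Omega$, so the elementary fields on $B$ are dense in $L^2(B\times\Omega,C_P)$. This gives uniqueness, and equivariance follows.

Disintegrate $C_P$ on $B\times\Omega$ over $\eta$. By the same property of Laplace functionals, $\operatorname{div}X-\langle\xi,X\rangle$ has conditional mean zero given $\eta$. For almost every $\eta$ this holds for a countable dense set of $X$, and hence for all $X\in C^1_c(B)$. Take $X=u(\cdot,\eta)$ and integrate over $\eta$. □

LEMMA 2.3. *The functional $\mathcal I$ is lower semicontinuous, and Theorem 2.1(a) holds.*

PROOF. For $u$ elementary on $B$, both $\operatorname{Div}u$ and $\sum_x|u_x|^2$ are bounded and continuous on $\Omega$. The inequality

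$$|\mathbb E\operatorname{Div}u|^2\le c\,|B|\ \mathbb E\sum_x|u_x|^2 \tag{2.1}$$

therefore passes to weak limits. By the Riesz representation theorem, it holds for all $B$ and $u$ exactly when $\mathcal I(P)\le c$.

Once $n$ is large, each translate of $u$ defines a smooth vector field on $M_n^{N_n}$ with the same divergence. Integrate by parts and average over translates. This gives (2.1) for $[\nu_n]$ with $c=I_n(\nu_n)$. □

**3. The energy at fixed density.**

3.1. *Removal of crowded particles.* Weak convergence does not bound the potential energy from above, so we need a truncation. On a closed manifold $M$, put

$$m_i=\sum_{j\ne i}e^{-d\cdot\operatorname{dist}(x_i,x_j)},\qquad U_i=\tfrac12\sum_{j\ne i}v(\operatorname{dist}(x_i,x_j)).$$

LEMMA 3.1. *Let $N\le2\rho|M|$. There is a $C=C(d,v,\rho)$ such that, for all $K>0$ and normalized $\psi$,*

$$E(M,N)\le\int|\nabla\psi|^2+\int\sum_i\big(U_i\wedge CK+C\mathbf 1_{\{m_i>K\}}\big)\psi^2. \tag{3.1}$$

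PROOF. Let $\theta_i=\frac\pi2((m_i/K-1)^+\wedge1)$. For $S\subset\{1,\dots,N\}$, let

$$j_S=\prod_{i\in S}\cos\theta_i\prod_{i\notin S}\sin\theta_i.$$

Then $\sum_Sj_S^2=1$ and $\sum_S|\nabla j_S|^2=\sum_i|\nabla\theta_i|^2$. Since $|\nabla m_i|^2\le2d^2m_i^2$, we have $|\nabla\theta_i|^2\le C\mathbf 1_{\{m_i>K\}}$ almost everywhere.

Freeze the particles outside $S$, and let $U_S$ be the interaction within $S$. By (1.1),

$$\int\big(|\nabla(j_S\psi)|^2+U_Sj_S^2\psi^2\big)\ge\big(E(M,N)-2\rho\hat v(N-|S|)\big)\int j_S^2\psi^2.$$

Sum over $S$, using

$$\sum_Sj_S^2(N-|S|)=\sum_i\sin^2\theta_i,\qquad\sum_Sj_S^2U_S\le\sum_iU_i\cos^2\theta_i.$$

Since $U_i\le Cm_i$, and $\cos\theta_i=0$ when $m_i\ge2K$, we obtain (3.1). □

3.2. *Proof of Theorem 1.6.* By (1.1), $e_n$ is bounded. Let $\nu_n$ be the position law of the positive ground state. For large $n$,

$$e_n=\tfrac14I_n(\nu_n)+\mathcal V([\nu_n]).$$

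Because $v$ is positive near zero, $\mathcal V$ and the intensity control $\mathbb E\,\omega(B)^2$. Every limit point of $[\nu_n]$ thus has intensity $\rho$ and belongs to $\mathcal K^+$. Theorem 2.1(a) and lower semicontinuity of $\mathcal V$ give a $P\in\mathcal K^+$ with $\mathcal E(P)\le\liminf e_n$.

Now let $P\in\mathcal K^-$ have $\mathcal E(P)<\infty$. Take $\nu_n$ from Theorem 2.1(b), and apply (3.1) to the square roots of their densities. Under $[\nu_n]$, the counts $\omega(B)$ converge in law and their means converge. They are therefore uniformly integrable. Hence, after division by $|M_n|$, the term containing $U_i\wedge CK$ has upper limit at most $\mathcal V(P)$.

Let $m=\sum_{y\in\omega}e^{-d\cdot\operatorname{dist}(o,y)}$. Its mean is bounded, since volume grows at exponential rate $d-1$. The last term of (3.1), divided by $|M_n|$, is at most

$$C\,\mathbb E_{[\nu_n]}\big[\omega(B(o,1))\mathbf 1_{\{m>e^{-d}K\}}\big].$$

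This tends to zero as $K\to\infty$, uniformly in $n$. Thus $\limsup e_n\le\mathcal E(P)$. The same argument along subsequences gives $\liminf e_n\le\mathcal E(P)$ for every $P\in\mathcal K^+$. □

3.3. *Proof of Theorem 1.7.* Lifting configurations to a finite cover does not change $[\mu]$. Adding or deleting $\delta|M|$ particles changes the configuration seen in a ball $B$ with probability at most $\delta|B|$. A diagonal argument now gives the following criterion.

Suppose that $P$ has intensity $\rho$ and is a limit of laws $[\mu]$ whose intensities tend to $\rho$. If each $\mu$ lives on a manifold covered by all but finitely many $M_n$, then $P\in\mathcal K^-$.

(a) For a tower, the criterion applies to every $P\in\mathcal K^+$. Use Theorem 1.6.

(b) We use two known results. Every closed hyperbolic three-manifold is finitely covered by a surface bundle over the circle [1]. Fundamental groups of closed orientable surfaces and of closed fibered hyperbolic three-manifolds have property MD [7]. In particular, for such a group $\Gamma$ and a finite set $A$, the finitely supported invariant laws are dense among the shift-invariant laws on $A^\Gamma$.

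Choose a finite cover $M=\Gamma\backslash\mathbb H$ of $M_1$ of one of these two kinds. Let $P\in\mathcal P$ have intensity $\rho$. Partition a bounded fundamental domain into finitely many small pieces, each with a marked point. Empty each translate of the domain that contains more than $K$ particles. In the other translates, move each particle to the marked point of its piece. For large $K$ and small pieces, this approximates $P$ and its mean density by a $\Gamma$-invariant law with a finite alphabet.

Approximate that law by a finitely supported invariant one. Averaging over $\Gamma\backslash G$ preserves weak convergence and fixes $P$. So $P$ and its intensity are approximated by convex combinations $\sum_kc_k[\mu^k]$, where each $\mu^k$ is a single symmetrized configuration on a common finite cover $M'$.

The first Betti number of $M'$ is positive. Take a long cyclic cover of $M'$, and cut it into consecutive blocks with volume fractions close to the $c_k$. Place the lift of the $k$th configuration on the $k$th block. A fixed neighborhood of the cuts has vanishing volume fraction as the cover lengthens. Hence $P$ and its intensity are approximated by single configurations on finite covers. By cofinality and the criterion, $P\in\mathcal K^-$.

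(c) Otherwise there are counterexamples $M_n'\to M_n$ with diverging injectivity radii. We may assume that their densities converge, and the limit is positive by (1.1). Along a subsequence, the ground states on $M_n$ converge to some $P$ with $\mathcal E(P)\le\lim e_n$. Their lifts show that $P\in\mathcal K^-$ for the corresponding sequence $M_n'$. This contradicts Theorem 1.6. □

**4. The dilute limit.** We prove Theorem 1.9, writing $M=M_n$ and $N=N_n$.

4.1. *Upper bound.* Choose a radial $f$ with $0\le f\le1$, equal to one outside a ball, whose scattering functional $J$ is close to $g$. Put

$$c_1=\int(1-f^2),\qquad c_2=\int f|\nabla f|,\qquad\Psi_k=\prod_{i<j\le k}f(\operatorname{dist}(x_i,x_j)).$$

The integral over $M$ of a nonnegative radial function is at most its integral over $\mathbb H$. Hence $\|\Psi_k\|^2\ge(|M|-Nc_1)\|\Psi_{k-1}\|^2$ for $k\le N$.

In the energy of $\Psi_N$, integrate out one particle in each two-body term and two particles in each three-body term. For small $\rho$ this gives

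$$E(M,N)\le\frac{N^2J}{|M|-Nc_1}+\frac{N^3c_2^2}{(|M|-Nc_1)^2}.$$

Let $n\to\infty$, then $\rho\to0$, then $J\to g$.

4.2. *Lower bound.* Fix $R>r_0$, and let $V_R$ be the volume of the annulus $r_0\le\operatorname{dist}(o,\cdot)\le R$. For a function $u$ on $[0,\ell]$ and $t\in[r_0,\ell]$, the definition of $g$ gives

$$|\mathbb S^{d-1}|\int_0^\ell\big(u'^2+\tfrac12vu^2\big)\sinh^{d-1}r\,dr\ge g\,u(t)^2.$$

Integrate over $t\in[r_0,\ell\wedge R]$ against $V_R^{-1}\sinh^{d-1}t\,dt$. Apply the result along the rays of the Voronoi cells of the lifts of $x_2,\dots,x_N$. These cells are convex, and one cell from each orbit gives a fundamental domain. It follows that the energy of a symmetric $\psi$ is at least

$$NgV_R^{-1}\|\mathbf 1_A\psi\|^2,\qquad A=\Big\{r_0\le\min_{j\ge2}\operatorname{dist}(x_1,x_j)\le R\Big\}. \tag{4.1}$$

Take $\psi$ normalized, with energy at most $E(M,N)+1$. Let $\Pi_i$ denote averaging in $x_i$. By (1.1) and the spectral gap,

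$$\|\psi-\Pi_i\psi\|^2\le c\rho\quad\text{for large }n,\qquad c=(1+\hat v)/\kappa.$$

Put $\phi=\Pi_1\psi$. Call $j\ge2$ *good* if the injectivity radius at $x_j$ exceeds $R$ and no other $x_k$, $k\ge2$, is within $2R$ of $x_j$. Each good particle contributes a disjoint annulus to the $x_1$-section of $A$. Therefore

$$\|\mathbf 1_A\phi\|^2\ge\frac{(N-1)V_R}{|M|}\,\|\mathbf 1_{\{2\text{ good}\}}\phi\|^2.$$

Comparing $\phi$ with $\Pi_2\phi$ and using Condition 1.8(1), we get

$$\limsup_n\|\mathbf 1_{\{2\text{ not good}\}}\phi\|\le(\rho|B(o,2R)|)^{1/2}+(c\rho)^{1/2}.$$

Since $\|\phi\|^2\ge1-c\rho$, these estimates imply

$$\liminf_{\rho\downarrow0}\ \liminf_n\ \rho^{-1/2}\|\mathbf 1_A\psi\|\ge V_R^{1/2}-c^{1/2}.$$

Substitute in (4.1) and let $R\to\infty$. □

**5. Comparison of entropy and Fisher information.** This section proves Theorem 2.1(b). The interaction $v$ plays no role.

DEFINITION 5.1. Let $\mathcal D$ be the class of equivariant fields $b$ with the following properties.

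(1) For some $r$, the value $b_x$ depends only on the particles in $B(x,r)$.

(2) For each number of particles, $b$ is smooth in their positions. For each $j\ge0$, its covariant derivatives of order $j$ are bounded, uniformly in the configuration and in the particles differentiated.

(3) The sum $\sum_{y\in\omega}|\nabla_yb_x|^2$ is bounded.

We write $Db$ for the array $(\nabla_yb_x)$.

5.1. *Variation along the heat semigroup.*

LEMMA 5.2. *Let $P\in\mathcal P$ have score $\xi$, and put*

$$\Lambda=\limsup_{h\downarrow0}h^{-1}\big(\mathcal I(PS_h)-\mathcal I(P)\big).$$

*Then $\Lambda<\infty$. If $\Lambda>-\infty$, there are $b_j\in\mathcal D$ and an equivariant array $\Theta$ such that $b_j\to\xi$ in norm, $Db_j\to\Theta$ weakly, and*

$$\Lambda\le2(d-1)\mathcal I(P)-2\|\Theta\|^2. \tag{5.1}$$

PROOF. Let $k(x,y)$ be one of the compactly supported radial approximations of $p_h$ in Lemma A.1. Move each $x\in\omega$ independently to $y_x\sim k(x,\cdot)$. Call the result $\omega'$, and its law $P'$. For one jump, write $r=\operatorname{dist}(x,y_x)$ and $s_x=\nabla_x\log k(x,y_x)$, and put

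$$\alpha=1+\tfrac{d-1}d\,\mathbb E\sinh^2r,\qquad\beta=\tfrac\alpha d\,\mathbb E[|s_x|^2\cosh^2r],\qquad\sigma=2\,\mathbb E\sinh^2r.$$

(1) *The score of $P'$.* For $w\in T_y\mathbb H$, let $x\mapsto W(x,y)w$ be the Killing field with value $w$ and zero covariant derivative at $y$. The Jacobi equation shows that $W$ is parallel transport, with the directions normal to the geodesic multiplied by $\cosh r$. Also $|\nabla_x(Ww)|^2\le2|w|^2\sinh^2r$. By isotropy, $\mathbb E\,WW^*=\alpha\,\mathrm{Id}$.

The kernel $k$ is invariant and Killing fields are divergence free. Hence

$$\langle\nabla_yk,w\rangle=-\operatorname{div}_x(kWw).$$

For a smooth compactly supported vector field $X$, this gives

$$\int k(x,y)\operatorname{div}X(y)\,dy=\operatorname{div}_x\int k(x,y)W(x,y)X(y)\,dy.$$

The other particles jump independently of $x$. Lemma 2.2 therefore shows that $P'$ has a score $\xi'$, namely the conditional expectation of $W(x,y_x)^*\xi_x$ given $(y_x,\omega'-\delta_{y_x})$. By mass transport, $\mathcal I(P')\le\alpha\mathcal I(P)$.

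Bounded equivariant Borel fields of finite range are dense, by martingale convergence and truncation. Choose such a field $f$ with $\|f-\xi'\|_{P'}\le h$. Write $\Phi_x=f_{y_x}(\omega')$, and define

$$b_x=\mathbb E[W\Phi_x\mid\omega],\qquad A_{xz}=\mathbb E[W\Phi_x\otimes s_z\mid\omega],\qquad W=W(x,y_x).$$

Then $(\xi',f)_{P'}=(\xi,b)_P$, so

$$\mathcal I(P')\le2(\xi,b)-\|f\|_{P'}^2+h^2. \tag{5.2}$$

(2) *A Bessel inequality.* Fix $\omega$ and $x$. For a vector $u$ and finitely many matrices $U_z$, let $Y=W^*(u+\sum_zU_zs_z)$.

All cross terms in $\mathbb E|Y|^2$ vanish. Those containing some $s_z$ with $z\ne x$ vanish by independence and $\mathbb Es_z=0$. The remaining one vanishes because geodesic reflection at $x$ preserves $WW^*$ and reverses $s_x$. Thus

$$\mathbb E|Y|^2\le\alpha|u|^2+\beta\sum_z|U_z|^2.$$

Use $|\Phi_x|^2\ge2\langle\Phi_x,Y\rangle-|Y|^2$ with $u=b_x/\alpha$ and $U_z=A_{xz}/\beta$. We obtain

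$$\mathbb E[|\Phi_x|^2\mid\omega]\ge\alpha^{-1}|b_x|^2+\beta^{-1}\sum_z|A_{xz}|^2. \tag{5.3}$$

Derivatives of $b$ fall only on the kernels and on $W$. So $b$ has properties (1) and (2) of Definition 5.1. We also have $\nabla_zb_x=A_{xz}$ for $z\ne x$, and

$$|\nabla_xb_x-A_{xx}|^2\le\sigma\,\mathbb E[|\Phi_x|^2\mid\omega]. \tag{5.4}$$

Since $f$ is bounded, (5.3) and (5.4) give property (3). Hence $b\in\mathcal D$.

(3) *Small $h$.* By Lemmas A.1 and 2.3, we can choose $k$ for each $h$ so that $\mathcal I(PS_h)\le\mathcal I(P')+h^2$ and

$$\alpha=1+2(d-1)h+o(h),\qquad\beta\le\frac{1+o(1)}{2h},\qquad\sigma=O(h).$$

Combining (5.2) and (5.3) gives

$$\mathcal I(PS_h)-\mathcal I(P)\le(\alpha-1)\mathcal I(P)-\alpha^{-1}\|b-\alpha\xi\|^2-\beta^{-1}\|A\|^2+2h^2.$$

In particular, $\Lambda<\infty$. If $\Lambda>-\infty$, take $h_j\downarrow0$ realizing it. Along this sequence $b\to\xi$, and

$$\limsup_j2\|A\|^2\le2(d-1)\mathcal I(P)-\Lambda.$$

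By (5.4), $\|Db-A\|\to0$. Pass to a weakly convergent subsequence to obtain (5.1). □

5.2. *Variation by transport.* Fix $K\ge1$ and a field $b\in\mathcal D$ of range $r$. We let $b$ act in well-separated cells, so that its flow is finite dimensional.

Choose a smooth radial kernel $\vartheta(z,\cdot)\ge0$ of integral one, compactly supported in $B(z,1)$. Choose a smooth radial kernel $\phi(z,\cdot)$ equal to one on $B(z,1)$ and supported in $B(z,2)$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to one on $[0,1]$ and to zero on $[2,\infty)$. Put

$$\chi_z(\omega)=\chi\Big(K^{-1}\sum_{y\in\omega}\phi(z,y)^2\Big),\qquad a^z_x=\vartheta(z,x)\,\chi_z(\omega)\,b_x.$$

Then

$$\sum_y|\nabla_y\chi_z|^2\le C/K. \tag{5.5}$$

The field $a^z$ depends only on the *cell* $B(z,r+2)$. Its flow moves at most $2K$ particles, and keeps them in $B(z,1)$. We regard $a^z$ as a vector field on a finite power of $\mathbb H$, and use the inner product, gradient and trace of that product. Definition 5.1 and (5.5) give

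$$|Da^z|+|\operatorname{Div}a^z|\le C_K,\qquad|\nabla\operatorname{Div}a^z|^2\le C_K\,\omega(B(z,r+2)). \tag{5.6}$$

Take an independent Poisson process of unit intensity. Let $Z$ consist of its points that have no other point within distance $2r+6$, and let $\zeta>0$ be the intensity of $Z$. Let $T_s$ be the flow of $\sum_{z\in Z}a^z$. It acts separately on each cell.

We write $P^s$ for the law of $T_s\omega$, and $J_s^z$ for the logarithm of the Jacobian in the cell at $z$. Abbreviate $a=a^o$ and $J_s=J_s^o$. By (5.6) and Lemma 2.2, if $P$ has score $\xi$, then

$$\mathbb EJ_s=s\,\mathbb E\operatorname{Div}a+o(s)=s\,\mathbb E\langle a,\xi\rangle+o(s). \tag{5.7}$$

LEMMA 5.3. *Let $P$, $\xi$, $b_j$ and $\Theta$ be as in Lemma 5.2. As $s\to0$ from either side,*

$$\mathcal I(P^s)\le\mathcal I(P)+2\zeta s\,\mathbb E\big[(d-1)\langle a,\xi\rangle-\operatorname{tr}(Da\,\Theta)\big]+o(s).$$

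PROOF. Fix $Z$. For an elementary field $w$, let $u=(DT_s)^{-1}(w\circ T_s)$. Only finitely many cells are involved, and each has at most $2K$ moving particles. Hence $u_x$ and $\nabla_xu_x$ are bounded, and they vanish for $x$ outside a fixed ball. The change of variables formula reads

$$(\operatorname{Div}w)\circ T_s=\operatorname{Div}u+\sum_{z\in Z}\langle u,\nabla J^z_s\rangle.$$

By Lemma 2.2, the transported process satisfies (1.2), given $Z$, with the vector

$$\Xi=((DT_s)^{-1})^*\Big(\xi+\sum_z\nabla J_s^z\Big).$$

Averaging over $Z$ replaces $\Xi$ by a conditional expectation. Outside the cells, $\Xi_x=\xi_x$. Mass transport and the independence of $Z$ give

$$\mathcal I(P^s)\le\mathcal I(P)+\zeta\,\mathbb E\sum_{x\in\omega\cap B(o,r+2)}\big(|\Xi_x|^2-|\xi_x|^2\big),$$

where $\Xi$ is now computed for the single cell at $o$.

By (5.6), the sum is bounded in absolute value by $C_K|s|\sum_x(1+|\xi_x|^2)$, with $x$ ranging over the cell. We may therefore differentiate its expectation at $s=0$. The derivative is

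$$-2\,\mathbb E\big[\langle\xi,Da\,\xi\rangle-\langle\xi,\nabla\operatorname{Div}a\rangle\big]. \tag{5.8}$$

Every power of $\mathbb H$ has Ricci curvature $-(d-1)$. Commuting covariant derivatives gives

$$\operatorname{Div}(Da\,b_j)=\operatorname{tr}(Da\,Db_j)+\langle b_j,\nabla\operatorname{Div}a\rangle-(d-1)\langle a,b_j\rangle.$$

The field $Da\,b_j$ has at most $2K$ nonzero components. They and their derivatives grow at most linearly in the number of particles in the cell, and the components themselves grow at most like its square root. So Lemma 2.2 applies. Letting $j\to\infty$ and using (5.6), we find

$$\mathbb E\big[\langle\xi,Da\,\xi\rangle-\langle\xi,\nabla\operatorname{Div}a\rangle\big]=\mathbb E\big[\operatorname{tr}(Da\,\Theta)-(d-1)\langle a,\xi\rangle\big].$$

Substitute this in (5.8). □

5.3. *The comparison argument.* For $Q\in\mathcal P_\rho$, define

$$\mathcal H(Q)=\inf\Big\{\liminf_kH_{n_k}(\nu_k):n_k\to\infty,\ [\nu_k]\to Q\Big\}.$$

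Diagonal arguments show that $\mathcal H$ is lower semicontinuous and that a finite infimum is attained. We claim that

$$\mathcal H(Q^s)\le\mathcal H(Q)-\zeta\,\mathbb E_QJ_s. \tag{5.9}$$

For large $n$, the construction of Section 5.2 can be carried out on $M_n$. It sends $\nu_n$ to a symmetric law $\nu_n^s$. Change of variables and convexity of entropy give

$$H_n(\nu_n^s)\le H_n(\nu_n)-\zeta\,\mathbb E_{[\nu_n]}J_s.$$

The function $J_s$ is bounded and continuous, and $T_s$ is continuous with finite range. Thus $[\nu_n]\to Q$ implies $[\nu^s_n]\to Q^s$, and (5.9) follows.

PROOF OF THEOREM 2.1(b). By part (a), we may assume that $\mathcal I(P)<\infty$. Fix an integer $m$, and let

$$\mathcal G(Q)=m\sum_{j\le m}(\mathbb E_QF_j-\mathbb E_PF_j)^2.$$

It suffices to prove

$$\limsup_n\ \inf_\nu\big(I_n(\nu)+\mathcal G([\nu])\big)\le\mathcal I(P). \tag{5.10}$$

Indeed, we can then let $m$ grow slowly with $n$ and use part (a). Pass to a subsequence along which the left side of (5.10) is a limit, and define $\mathcal H$ using that subsequence.

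(1) *The minimizer.* Fix $\varepsilon>0$. By Lemma 5.2, there is a $\tau>0$ with $(\mathcal I+\mathcal G)(PS_\tau)\le\mathcal I(P)+\varepsilon$. By Lemma A.2, there is a $\lambda>0$ with $\mathcal H(PS_\tau)\le\lambda\varepsilon$. Let $Q$ minimize the lower semicontinuous functional

$$\mathcal H+\lambda(\mathcal I+\mathcal G)$$

on the compact set $\mathcal P_\rho$. Then $\mathcal H(Q)<\infty$ and

$$(\mathcal I+\mathcal G)(Q)\le\mathcal I(P)+2\varepsilon. \tag{5.11}$$

Along a further subsequence, choose $\nu_n$ with $[\nu_n]\to Q$ and $H_n(\nu_n)\to\mathcal H(Q)$. From now on, norms and expectations refer to $Q$, and $\xi$ is its score. Put

$$F=2m\sum_{j\le m}(\mathbb E_QF_j-\mathbb E_PF_j)F_j,\qquad\ell(u)=\mathbb E\sum_x\langle\nabla_xF,u_x\rangle.$$

The functional $\ell$ is continuous in $\|u\|$.

(2) *Heat flow.* We have $\mathbb E_{QS_h}F_j=\mathbb E\prod_x(e^{h\Delta}e^{-\varphi_j})(x)$. Differentiation and Lemma 2.2 give

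$$\mathcal G(QS_h)=\mathcal G(Q)+h\,\ell(\xi)+o(h).$$

On the closed manifold $M_n^{N_n}$, the entropy dissipation identity is

$$H_n(\nu_n)-H_n(\nu_nS_h)=\int_0^hI_n(\nu_nS_t)\,dt.$$

By Lemma A.1, $[\nu_nS_h]\to QS_h$. The definition of $\mathcal H$ and minimality of $Q$ now give

$$0\le\limsup_n\frac1h\int_0^hI_n(\nu_nS_t)\,dt\le\frac\lambda h\big((\mathcal I+\mathcal G)(QS_h)-(\mathcal I+\mathcal G)(Q)\big). \tag{5.12}$$

Hence the number $\Lambda$ of Lemma 5.2, computed at $Q$, is at least $-\ell(\xi)$. That lemma supplies $b_j$ and $\Theta$. As $h\downarrow0$, the upper limit of the right side of (5.12) is at most

$$\lambda\big(2(d-1)\|\xi\|^2-2\|\Theta\|^2+\ell(\xi)\big). \tag{5.13}$$

(3) *Transport.* Fix $b\in\mathcal D$ and $K$. Averaging over $Z$ gives

$$\mathcal G(Q^s)=\mathcal G(Q)+\zeta s\,\ell(b^K)+o(s),\qquad b^K=\int_{\mathbb H}a^z\,dz.$$

Combine this with (5.7), (5.9) and Lemma 5.3. Since $Q$ is a minimizer and $s$ may have either sign,

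$$\mathbb E\langle a,\xi\rangle=\lambda\big(2(d-1)\mathbb E\langle a,\xi\rangle-2\,\mathbb E\operatorname{tr}(Da\,\Theta)+\ell(b^K)\big).$$

Let $K\to\infty$. Then $b^K\to b$. By (5.5), $a$ and $Da$ converge in mean square to $\vartheta(o,\cdot)b$ and its derivative.

The derivative of $\vartheta$ contributes $\mathbb E\sum_x\langle\nabla_x\vartheta(o,x),\Theta_{xx}b_x\rangle$ to the trace. This is zero, because the mean of an integrable equivariant vector field vanishes by isotropy. Therefore

$$(b,\xi)=\lambda\big(2(d-1)(b,\xi)-2\{Db,\Theta\}+\ell(b)\big).$$

Take $b=b_j$ and let $j\to\infty$. We obtain

$$\mathcal I(Q)=\lambda\big(2(d-1)\|\xi\|^2-2\{\Theta,\Theta\}+\ell(\xi)\big).$$

Since $\{\Theta,\Theta\}\le\|\Theta\|^2$, the quantity (5.13) is at most $\mathcal I(Q)$.

(4) *Conclusion.* By (5.12), for every sufficiently small $h$ and all large $n$ there is a $t_n\in(0,h)$ with

$$I_n(\nu_nS_{t_n})\le\mathcal I(Q)+\varepsilon.$$

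Also $|\sum_x\Delta_xF_j|\le C\omega(\operatorname{supp}\varphi_j)$. So for large $n$, running the heat flow for time $t_n$ changes $\mathcal G([\nu_n])$ by at most $Ch$. Choose $h$ with $Ch\le\varepsilon$. By (5.11), the left side of (5.10) is at most $\mathcal I(P)+4\varepsilon$. Let $\varepsilon\downarrow0$. □

## APPENDIX

**A.1. Heat kernel estimates.** With $\chi$ as in Section 5.2, let $k_L(x,y)$ be the probability kernel proportional to $\chi(\operatorname{dist}(x,y)/L)^2p_h(x,y)$.

LEMMA A.1.

(a) *For one jump of length $r$ with law $p_h$, as $h\downarrow0$,*

$$\mathbb E\sinh^2r=2dh+O(h^2),\qquad\mathbb E\big[|\nabla\log p_h|^2\cosh^2r\big]\le\frac{d+o(1)}{2h}.$$

*For fixed $h$, the corresponding quantities for $k_L$ converge to these as $L\to\infty$.*

(b) *The law obtained from $P\in\mathcal P$ by independent $k_L$-jumps converges to $PS_h$. Under Condition 1.4(1), $[\nu_n]\to P$ implies $[\nu_nS_h]\to PS_h$.*

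PROOF. (a) We have $\Delta\cosh^2r=(2d+2)\cosh^2r-2$. Thus $u(h)=\mathbb E\cosh^2r$ solves $u'=(2d+2)u-2$ with $u(0)=1$. This gives the first estimate.

The Li–Yau inequality [12] states that, for each $c>1$,

$$|\nabla\log p_h|^2\le c\,\partial_h\log p_h+\frac{dc^2}{2h}+C(c,d).$$

Integrate it against $p_h\cosh^2r$. The right side becomes $cu'(h)+(dc^2/(2h)+C)u(h)$. Multiply by $h$, let $h\downarrow0$, and then let $c\downarrow1$. The statement about $k_L$ follows by dominated convergence.

(b) Couple the two kinds of jumps invariantly. The particles whose jumps differ have intensity at most $C\|k_L-p_h\|_{L^1}$. This tends to zero uniformly in $n$, so it suffices to prove the second assertion for $k_L$-jumps.

For large $n$, the Laplace functional after these jumps is the $[\nu_n]$-expectation of $\prod_x\int k_L(x,y)e^{-\varphi(y)}dy$. This function is bounded and continuous on $\Omega$. □

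**A.2. Approximations with bounded entropy.**

LEMMA A.2. *If $P$ satisfies the hypotheses of Theorem 2.1(b), then $\mathcal H(PS_\tau)<\infty$ for every $\tau>0$.*

PROOF. Take $[\mu_n]\to P$, and let $B=B(o,1/2)$. The counts $\omega(B)$ are uniformly integrable, because their laws and means converge. Choose $K_n\to\infty$ so slowly that $\mathbb E_{[\mu_n]}(\omega(B)\wedge K_n)^2$ stays bounded.

Resample, independently and uniformly in $M_n$, each particle whose unit ball contains more than $K_n$ particles. By uniform integrability, the intensity of resampled particles tends to zero. The new laws $\mu'_n$ therefore still satisfy $[\mu_n']\to P$.

At most $\omega(B)\wedge K_n$ particles are retained in $B$. The number resampled into $B$ is conditionally binomial with bounded mean. Hence $\mathbb E_{[\mu'_n]}\omega(B)^2$ is bounded.

Now fix $x\in M^N$, and let $u=\sum_ip^M_\tau(x_i,\cdot)$, where $p^M$ is the heat kernel of $M$. After heat flow and symmetrization, the density with respect to the normalized volume is at most

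$$\frac{|M|^N}{N!}\prod_iu(y_i)\le e^{|M|}\prod_iu(y_i).$$

Each $y_i$ has density $u/N$. The relative entropy is thus at most $|M|+\int_Mu\log u\le|M|+\int_Mu^2$. By convexity,

$$H_n(\mu'_nS_\tau)\le1+\mathbb E_{[\mu'_n]}\Big(\sum_{x\in\omega}p_\tau(o,x)\Big)^2\le1+C_\tau\,\mathbb E_{[\mu_n']}\omega(B)^2.$$

The last step uses Minkowski's inequality and the integrability of $z\mapsto\sup_{B(z,1/2)}p_\tau(o,\cdot)$, which follows from the Gaussian upper bound. Since $[\mu_n'S_\tau]\to PS_\tau$ by Lemma A.1, the lemma follows. □
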